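# Digit patterns in rational bases: a Delange formula, local limit theorems, and primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morgenbesser, Steiner and Thuswaldner counted the occurrences of a digit pattern in the base $a/b$ representations of $1,\dots,N$, with error $O(N\log\log N)$. We find the second main term, which is $N$ times a continuous, nowhere differentiable periodic function of $\log_{a/b}N$, and reduce the error to $O(N^{\log b/\log a})$. We also prove a two-term formula along the primes. For both integers and primes, we prove local limit theorems and equidistribution in residue classes with a power saving.

## 1. Introduction

Let $a>b\ge2$ be coprime, and put
$$\alpha=a/b,\qquad \beta=\log b/\log a<1,\qquad \mathcal D=\{0,\dots,a-1\}.$$
By [AFS], every positive integer has a unique representation
$$n=\frac1b\sum_{k<\ell(n)}\varepsilon_k(n)\alpha^k,\qquad \varepsilon_k(n)\in\mathcal D,\quad \varepsilon_{\ell(n)-1}(n)\neq0 .$$
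For a word $w=(w_{m-1},\dots,w_0)\in\mathcal D^m$, let $f_w(n)$ be the number of occurrences of $w$ in this representation. Let $s(n)$ be the sum of the digits.

### Previous results

The main theorem of Morgenbesser, Steiner and Thuswaldner [MST] is
$$\sum_{n\le N}f_w(n)=a^{-m}N\log_\alpha N+O(N\log\log N).$$
I know of no later improvement. They ask whether $s$ is equidistributed in residue classes, on the integers and on the primes, and whether it obeys Gaussian laws along subsequences. Cassaigne, Espinoza, Rigo and Stipulanti [CERS] recently proved that in base $3/2$ both parities of $s(n)$ have density $1/2$, also along progressions modulo powers of $2$.

For integer bases ($b=1$), the models for our results are due to Delange [De], Kirschenhofer [Ki], Gelfond [Ge], Mauduit and Rivat [MR], and Drmota, Mauduit and Rivat [DMR].

### New results

Throughout, $f$ is either $f_w$ or $s$. For $f=f_w$ put
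$$\mu=a^{-m},\qquad g=1,\qquad \sigma^2=a^{-m}-(2m-1)a^{-2m}+2\sum_j a^{-m-j},$$
where $j$ runs over the periods of $w$ with $1\le j<m$. For $f=s$ put
$$m=1,\qquad \mu=(a-1)/2,\qquad g=a-b,\qquad \sigma^2=(a^2-1)/12 .$$
In both cases $\sigma^2>0$. Constants may depend on $a,b,f$. We write $e(y)=e^{2\pi iy}$, and $\|y\|$ for the distance from $y$ to $\mathbb Z$. As usual, $\Lambda$ and $\varphi$ are the functions of von Mangoldt and Euler.

**Theorem 1.** There is a continuous, nowhere differentiable function $\Phi_f$ of period $1$ such that
$$\sum_{n\le x}f(n)=\mu x\log_\alpha x+x\,\Phi_f(\log_\alpha x)+O(x^{\beta}).$$

In particular, the error in the theorem of [MST] is $O(N)$. This is optimal, because $\Phi_f$ is not constant.

**Theorem 2.** For every $B>0$,
$$\sum_{p\le x}f(p)\log p=\mu x\log_\alpha x+x\big(\Phi_f(\log_\alpha x)+c_f\big)+O_B\big(x(\log x)^{-B}\big),$$
where $c_{f_w}=a^{-m}\big(\frac{a}{\varphi(a)}\mathbf 1_{(w_0,a)=1}-1\big)$ and $c_s=\frac12$.

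**Theorem 3.** There is $c>0$ such that, for $\varpi=1$ and for $\varpi=\Lambda$, uniformly in $t,\theta\in\mathbb R$ and $x\ge2$,
$$\sum_{n\le x}\varpi(n)\,e\big(tf(n)+\theta n\big)\ll x^{1-c\|gt\|^2}(\log x)^4 .$$

**Theorem 4.** Put $L=\log_\alpha x$ and
$$\mathcal N(k)=(2\pi\sigma^2L)^{-1/2}\exp\Big(-\frac{(k-\mu L)^2}{2\sigma^2L}\Big).$$
As $x\to\infty$, uniformly in $k\in\mathbb Z$,
$$\frac{\#\{n\le x:f(n)=k\}}{x}=\mathcal N(k)+O\Big(\frac{(\log L)^{11}}{L}\Big),$$
$$\frac{\#\{p\le x:f(p)=k\}}{\pi(x)}=\frac{g}{\varphi(g)}\mathbf 1_{(k,g)=1}\,\mathcal N(k)+O\Big(\frac{(\log L)^{11}}{L}\Big).$$

**Corollary.** Fix $q,r\ge1$ with $(q,g)=1$. There is $\delta>0$ such that, for all $j,k$,
$$\#\{n\le x: n\equiv j \bmod r,\ f(n)\equiv k \bmod q\}=\frac{x}{qr}+O(x^{1-\delta}),$$
$$\#\{p\le x: f(p)\equiv k \bmod q\}=\frac{\pi(x)}{q}+O(x^{1-\delta}).$$
Moreover, every sufficiently large $k$ coprime to $g$ equals $f(p)$ for some prime $p$.

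The two estimates follow from Theorem 3 by orthogonality and partial summation. The last assertion is Theorem 4 with $x=\alpha^{k/\mu}$. This answers the questions of [MST] on residue classes for integers and primes. Their questions on polynomial values are not treated here, and I do not claim that the exponent $\beta$ is optimal.

### Methods and credit

Theorem 1 rests on one observation: digits are periodic modulo powers of $a$, whereas the branching of the representation tree is periodic modulo $b$. No adelic analysis is needed.

Theorem 3 uses the carry-propagation idea of [MR] and Spiegelhofer's idea [Sp] of removing blocks of digits until only a Gowers norm remains. See [DMS] for its use with Zeckendorf expansions, and [Ko] for Gowers norms of digital sequences. The extra difficulty in a rational base is that the lowest $k$ digits have period $a^k$ but account only for a size $\alpha^k$. Lemma 5 deals with this.

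Theorem 4 follows the plan of [DMR], with a moment comparison in the spirit of Bassily and Kátai [BK]. We compare the primes directly with the integers.

We use three classical results; see [Da, Chapters 22, 24, 25].

* **Siegel–Walfisz.** For $y\le x$ and $q\le(\log x)^B$,
$$\sum_{n\le y,\ n\equiv u\,(q)}\Lambda(n)=\mathbf 1_{(u,q)=1}\frac{y}{\varphi(q)}+O_B\big(xe^{-c_B\sqrt{\log x}}\big).$$
* **Vinogradov.** If $|\theta-h/q|\le q^{-2}$, $(h,q)=1$ and $y\le x$, then
$$\sum_{n\le y}\Lambda(n)e(\theta n)\ll\big(xq^{-1/2}+x^{4/5}+(xq)^{1/2}\big)(\log x)^4.$$
* **Vaughan's identity.** With $\boldsymbol\mu$ the Möbius function,
$$\Lambda=\Lambda_{\le V}+\boldsymbol\mu_{\le V}*\log-\boldsymbol\mu_{\le V}*\Lambda_{\le V}*1+\boldsymbol\mu_{>V}*(\Lambda_{>V}*1).$$

## 2. Preliminaries

For $n\in\mathbb Z$ put $Tn=\lfloor n/\alpha\rfloor$, $Un=\lceil\alpha n\rceil$, and $\varepsilon_k(n)=bT^kn-aT^{k+1}n\in\mathcal D$. By induction,
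$$bn=\sum_{j<k}\varepsilon_j(n)\alpha^j+\alpha^k\,bT^kn, \tag{1}$$
$$T^k(n+a^ky)=T^kn+b^ky,\qquad 0\le n\alpha^{-k}-T^kn<a. \tag{2}$$
For $n>0$, the $\varepsilon_k(n)$ are therefore the digits of $n$, padded with zeros. The length $\ell(n)$ is the least $k$ with $T^kn=0$. It is nondecreasing and equals $\log_\alpha n+O(1)$. Put $\ell(0)=f(0)=0$.

The $a^k$ sums $\sum_{j<k}d_j\alpha^j$ with $d_j\in\mathcal D$ are distinct in $\mathbb Z[1/b]/(a^k)=\mathbb Z/a^k\mathbb Z$: reduce modulo $a$ and use induction. By (1), **the lowest $k$ digits of $n$ correspond bijectively to $n\bmod a^k$.**

Let $\phi_0:\mathcal D^m\to\mathbb Z$ be the indicator of $w$ if $f=f_w$, and the identity if $f=s$. Put
$$\phi(n)=\phi_0(\varepsilon_{m-1}(n),\dots,\varepsilon_0(n)),\qquad \psi=\phi-\mu.$$
Then $\psi$ has period $a^m$ and mean zero. For $n\ge0$ put $\phi^*(n)=\phi(n)\mathbf 1_{\ell(n)\ge m}$. Then
$$f(n)=\phi^*(n)+f(Tn)=\sum_{k\ge0}\phi^*(T^kn). \tag{3}$$

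The fibre $T^{-k}z$ is the nonempty integer interval $[U^kz,U^k(z+1))$. It has $O(\alpha^k)$ elements. The function
$$\chi(z)=|T^{-1}z|-\alpha$$
has period $b$ and mean zero, so its sum over any interval is $O(1)$. The function $W_k(z)=\alpha^{-k}|T^{-k}z|$ has period $b^k$, and
$$W_{k+1}(z)-W_k(z)=\alpha^{-k-1}\sum_{n\in T^{-k}z}\chi(n)\ll\alpha^{-k}. \tag{4}$$

**Lemma 1.** Let $\mathcal I$ be an interval of nonnegative integers.

(a) If $\mathcal I$ meets at most $X$ fibres of $T^k$, then
$$\sum_{n\in\mathcal I}\chi(n)\phi(T^kn)\ll\min(b^k,X).$$
The same holds with $\psi$ or $\phi^*$ in place of $\phi$.

(b) Let $\zeta$ have period $a^l$ and mean zero, with $|\zeta|\le1$. If $\mathcal I$ lies in one fibre of $T^{k+r}$, then
$$\sum_{n\in\mathcal I}\zeta(T^kn)\ll a^l\alpha^{k+\beta r}.$$

*Proof.* (a) Each fibre contributes $O(1)$, which gives the bound $X$. The two factors have the coprime periods $b$ and $a^{k+m}$, so their product sums to zero over any $ba^{k+m}$ consecutive integers. After removing complete periods, the remaining interval meets $O(b^k)$ fibres, by (2). Replacing $\phi$ by $\phi^*$ affects only $O(1)$ fibres.

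(b) The sum is $\alpha^k\sum_y\zeta(y)W_k(y)+O(\alpha^k)$, where $y$ runs over an interval of length $O(\alpha^r)$. Let $i=\lfloor(1-\beta)r\rfloor$. By (4), $W_k=W_{\min(i,k)}+O(\alpha^{-i})$. The function $\zeta W_{\min(i,k)}$ is bounded and has period $a^lb^i$. Its mean is zero by the Chinese remainder theorem. Hence the sum is $O(\alpha^k(a^lb^i+\alpha^{r-i}))$. Both $b^i$ and $\alpha^{r-i}$ are $O(\alpha^{\beta r})$. ∎

Splitting at $a^k=X$ gives, for $X\ge1$,
$$\sum_{k\ge0}\min(b^k,X\alpha^{-k})\ll X^\beta. \tag{5}$$

For $0\le\rho\le k$, call $n$ **$(k,\rho)$-exceptional** if $T^\rho$ is not constant on the integers within distance $2a$ of $T^{k-\rho}n$.

**Lemma 2.** (a) If $\alpha^k\ll X$, then $O(X\alpha^{-\rho})$ integers in $[0,X]$ are $(k,\rho)$-exceptional.

(b) Suppose $n$ is not $(k,\rho)$-exceptional, and $h,Y\in\mathbb Z$ satisfy $|h\alpha^{\rho-k}-a^\rho Y|\le a$. Then $T^k(n+h)=T^kn+b^\rho Y$.

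*Proof.* (a) The monotone function $T^\rho$ has $O(X\alpha^{-k})$ jumps on $[-2a,X\alpha^{\rho-k}+2a]$. Each jump accounts for $O(1)$ values of $T^{k-\rho}n$, hence for $O(\alpha^{k-\rho})$ values of $n$.

(b) By the inequality in (2), $T^{k-\rho}(n+h)=T^{k-\rho}n+v+a^\rho Y$ with $|v|\le2a$. Apply $T^\rho$ and the identity in (2). ∎

## 3. Proof of Theorem 1

### The asymptotic formula

Let $S(y)=\int_0^yf(\lfloor v\rfloor)\,dv$. For an integer $N\ge1$, we have $Tn<N$ exactly when $n<UN$. So (3) gives
$$S(UN)=\sum_{0\le n<UN}\phi^*(n)+\sum_{0\le n<N}(\alpha+\chi(n))f(n).$$
The first sum is $\mu\alpha N+O(1)$. By (3), Lemma 1(a) and (5),
$$\sum_{0\le n<N}\chi(n)f(n)\ll\sum_{k<\ell(N)}\min(b^k,N\alpha^{-k})\ll N^\beta .$$
Since $f(n)\ll\log(n+2)$, it follows that for real $y\ge1$,
$$S(\alpha y)=\alpha S(y)+\mu\alpha y+O(y^\beta).$$

Put $\mathcal R_j(y)=\alpha^{-j}S(\alpha^jy)-\mu jy$. Whenever $\alpha^jy\ge1$, we obtain
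$$\mathcal R_{j+1}(y)-\mathcal R_j(y)\ll y^\beta\alpha^{-(1-\beta)j}.$$
Thus $\mathcal R_j$ converges locally uniformly on $(0,\infty)$ to a continuous function $\mathcal R$. We have $S(y)=\mathcal R(y)+O(y^\beta)$ for $y\ge1$, and
$$\mathcal R(\alpha y)=\alpha\mathcal R(y)+\mu\alpha y. \tag{6}$$
By (6), $\Phi_f(v)=\alpha^{-v}\mathcal R(\alpha^v)-\mu v$ has period $1$. This proves the formula.

### Nowhere differentiability

For integers $z\ge0$ let $\Omega(z)=\lim_j\alpha^{-j}U^jz$. Such limits are familiar from the Josephus problem; see [AFS]. Since $0\le Un-\alpha n<1$, the limit exists, and $U^jz=\alpha^j\Omega(z)+O(1)$ for all $j\ge0$. By (4), $W_j$ converges uniformly to
$$W(z)=\Omega(z+1)-\Omega(z).$$
Note that $W(0)\ge1$.

Define
$$V_j(z)=\alpha^{-j}\sum_{n\in T^{-j}z}\ \sum_{k<j}\psi(T^kn).$$
By (2), $V_j$ has period $a^mb^j$. By Lemma 1(a) and (5),
$$\alpha^{j+1}\big(V_{j+1}(z)-V_j(z)\big)=\sum_{n\in T^{-j-1}z}\psi(n)+\sum_{k<j}\sum_{n\in T^{-j}z}\chi(n)\psi(T^kn)\ll\alpha^{\beta j}.$$
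So $V_j$ converges uniformly to a function $V$. If $\ell(z)\ge m$, the definition of $\mathcal R$ and (3) give
$$\mathcal R(\Omega(z+1))-\mathcal R(\Omega(z))=\lim_j\alpha^{-j}\sum_{n\in T^{-j}z}(f(n)-\mu j)=W(z)f(z)+V(z).$$
Suppose also that $W(z)>0$. By (6), the difference quotient of $\mathcal R$ on $[\alpha^{-j}\Omega(z),\alpha^{-j}\Omega(z+1)]$ is
$$f(z)+V(z)/W(z)-\mu j. \tag{7}$$

Let $\eta=a^{-m}/4$. By uniform convergence and periodicity, there is $P=a^mb^r$ such that all nonnegative multiples $z$ of $P$ satisfy
$$W(z)\ge\tfrac12,\qquad |V(z)/W(z)-V(0)/W(0)|<\eta.$$

Suppose $\mathcal R$ is differentiable at some $y>0$. Take any multiples $z_j$ of $P$ with $z_j=\alpha^jy+O(1)$. The corresponding intervals have length at least $\alpha^{-j}/2$ and lie within $O(\alpha^{-j})$ of $y$. Hence the quotients (7) tend to $\mathcal R'(y)$. With $C=\mathcal R'(y)-V(0)/W(0)$, we get
$$|f(z_j)-\mu j-C|<2\eta\qquad\text{for all large }j. \tag{8}$$

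If $f=f_w$, comparing $j$ and $j+1$ in (8) gives $\|\mu\|<4\eta=a^{-m}$, which is false.

If $f=s$, choose $z_j$ divisible by $Pa^{\ell(P)}$. By (2), $s(z_j+P)=s(z_j)+s(P)\ge s(z_j)+1$. This contradicts (8) applied to both $z_j$ and $z_j+P$.

So $\mathcal R$, and hence $\Phi_f$, is nowhere differentiable. ∎

## 4. A Gowers norm estimate

For $\Gamma:\mathbb Z/A\mathbb Z\to\mathbb C$ and $J\ge2$, the Gowers norm is defined by
$$\|\Gamma\|_{U^J}^{2^J}=\mathbb E_{y_0,\dots,y_J}\prod_{\omega\in\{0,1\}^J}\mathcal C^{|\omega|}\Gamma\Big(y_0+\sum_{i=1}^J\omega_iy_i\Big).$$
Here $\mathbb E$ denotes the average and $\mathcal C$ is complex conjugation. We need two standard facts.

First, if $|B_i|\le1$ and $B_i$ does not depend on $y_i$, then $J$ applications of Cauchy–Schwarz give
$$\Big|\mathbb E_{y_1,\dots,y_J}\Gamma(y+y_1+\dots+y_J)\prod_iB_i(y_1,\dots,y_J)\Big|\le\|\Gamma\|_{U^J}. \tag{9}$$
Second, with $\Delta_h\Gamma(y)=\Gamma(y)\overline{\Gamma(y+h)}$, Hölder's inequality gives
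$$\mathbb E_h\|\Delta_h\Gamma\|_{U^J}\le\|\Gamma\|_{U^{J+1}}^2. \tag{10}$$

Let $\mathcal M$ be the additive monoid of finite sums $z=\sum_{k\ge0}d_k\alpha^k$ with integers $d_k\ge0$. Replacing $a\alpha^k$ by $b\alpha^{k+1}$ lowers $\sum d_k$. So every $z\in\mathcal M$ has a finite expansion with digits in $\mathcal D$, and it is unique by Section 2. Using this expansion, with $d_k=0$ for $k<0$, define
$$\hat f(z)=\sum_{k\in\mathbb Z}\big(\phi_0(d_{k+m-1},\dots,d_k)-\phi_0(0,\dots,0)\big).$$
Then $\hat f(0)=0$ and $\hat f(\alpha z)=\hat f(z)$. Also, $\hat f(y+\alpha^kz)=\hat f(y)+\hat f(\alpha^kz)$ once $k$ is large in terms of $y$.

For $\mathbf z=(z_0,\dots,z_J)\in\mathcal M^{J+1}$ put
$$\nu(\mathbf z)=\sum_{\omega\in\{0,1\}^J}(-1)^{|\omega|}\hat f\Big(z_0+\sum_i\omega_iz_i\Big).$$

**Lemma 3.** For every $J\ge2$, the ideal of $\mathbb Z$ generated by the numbers $\nu(\mathbf z)$ contains $g$.

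*Proof.* Let $q$ be a power of a prime $p$ such that $q>1$ and $q$ divides every $\nu(\mathbf z)$. It suffices to show that $q\mid g$. Congruences are modulo $q$ unless stated otherwise.

Write $\partial_z\hat f(y)=\hat f(y+z)-\hat f(y)$. Then $\partial_z^J\hat f\equiv0$, and $\partial_{p^jz}=\sum_{i\ge1}\binom{p^j}{i}\partial_z^i$. Choose $j$ so large that $q\mid\binom{p^j}{i}$ for $1\le i<J$. Then
$$\hat f(y+p^jz)\equiv\hat f(y)\qquad(y,z\in\mathcal M).$$

If $p\nmid a$, take a large $k$ with $a^k\equiv1\pmod{p^j}$. Since $a^kz=\alpha^kb^kz$,
$$\hat f(y+z)\equiv\hat f(y+a^kz)=\hat f(y)+\hat f(a^kz)\equiv\hat f(y)+\hat f(z).$$
If $p\mid a$, take $k\ge j$ with $b^k\equiv1\pmod{p^j}$. Then $\hat f(z)\equiv\hat f(b^kz)=\hat f(a^kz)\equiv0$.

In both cases $\hat f$ is additive modulo $q$. With $v=\hat f(1)$, and using $a=b\alpha$, we conclude that
$$\hat f\Big(\sum d_k\alpha^k\Big)\equiv v\sum d_k,\qquad v(a-b)\equiv0.$$
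If $f=s$, then $v=1$, so $q\mid g$. For $f=f_w$ we derive a contradiction.

Let $w=(0,\dots,0)$. Then $\hat f(2)=-m$ and $\hat f(1+\alpha)=-m-1$. These cannot both be congruent to $2v$.

Let $w\ne(0,\dots,0)$. Then $w$ occurs exactly once in $\cdots00w00\cdots$, because an occurrence must contain all the nonzero digits. So $\hat f$ takes the value $1$, and $p\nmid v$. Hence $p\mid a-b$, and $a\ge4$. Now $\hat f(d)\equiv vd$ is nonzero for $d=1$ and for at least one of the digits $d=2,3$. But $w$ can occur in $\cdots00d00\cdots$ for at most one digit $d$. ∎

**Lemma 4.** For $\lambda\ge1$ let $A=a^{\lambda+m}$, and define on $\mathbb Z/A\mathbb Z$
$$G(y)=e\Big(t\sum_{j<\lambda}\phi(T^jy)\Big).$$
For each $J\ge2$ there is $c(J)>0$ such that $\|G\|_{U^J}\ll_J\exp(-c(J)\|gt\|^2\lambda)$, uniformly in $t$ and $\lambda$.

*Proof.* By Lemma 3, $g$ is an integer combination of finitely many nonzero numbers $\nu(\mathbf z)$. One of them satisfies $\|t\nu(\mathbf z)\|\gg_J\|gt\|$. Fix that $\mathbf z$; it is not the zero tuple.

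Choose $H$ so that all $z_i$ and all $z_0+\sum\omega_iz_i$ have their nonzero digits in positions below $H$. Choose $P\ge m$ with $\alpha^{P-m}\ge(J+1)(a-1)/(\alpha-1)$. Comparing real sizes shows the following:

(∗) If at most $J+1$ elements of $\mathcal M$ have their nonzero digits below position $k$, then their sum has its nonzero digits below position $k+P-m$.

By (1), the additive map $\mathcal M\to\mathbb Z/A\mathbb Z$, $y\mapsto y/b$, preserves the lowest $\lambda+m$ digits. In the definition of $\|G\|_{U^J}$ we may therefore take $y_0,\dots,y_J\in\mathcal M$, each with $\lambda+m$ independent uniform digits.

Choose $K=\lfloor\lambda/(2P+H)\rfloor$ disjoint intervals of $2P+H$ positions in $[0,\lambda)$. Call such an interval *active* if

* all the $y_i$ have zero digits in its first $P$ and last $P$ positions, and
* in its middle $H$ positions, $(y_0,\dots,y_J)$ spells either the zero tuple or $\mathbf z$.

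The intervals are active independently, with probability $\pi_0=2a^{-(J+1)(2P+H)}$. Condition on the set of active intervals and on all digits outside them. The remaining choices are independent fair bits.

By (∗), in each sum $y_0+\sum\omega_iy_i$, the contributions from below, inside and above an active interval are separated by at least $m$ zeros. Switching that interval from the zero tuple to $\mathbf z$ therefore multiplies the product in the Gowers norm by $e(t\nu(\mathbf z))$, whatever the other bits are. Hence
$$\|G\|_{U^J}^{2^J}\le\big(1-\pi_0+\pi_0|\cos\pi t\nu(\mathbf z)|\big)^K.$$
The lemma follows, since $1-|\cos\pi y|\gg\|y\|^2$. ∎

## 5. Proof of Theorem 3

Write $F(n)=e(tf(n))$ and $\tau=\|gt\|^2\le\frac14$. Let $x$ be large, let $1\le M\le x^{1/2}$, and put $N=x/M$. In this section, $d$ and $d'$ range over the integers in $[M,2M)$ coprime to $a$.

**Proposition.** There is $c>0$ such that the following bounds hold uniformly.

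(I) For any intervals $\mathcal I_d\subseteq(x/2d,x/d]$,
$$\sum_d\Big|\sum_{n\in\mathcal I_d}F(dn)e(\theta dn)\Big|\ll x^{1-c\tau}(\log x)^{3/2}.$$

(II) If $M\ge x^{1/4}$ and $|\xi_d|,|\zeta_n|\le1$, then
$$\Sigma:=\sum_d\ \sum_{\substack{x/2<dn\le x\\(n,a)=1}}\xi_d\zeta_nF(dn)e(\theta dn)\ll x^{1-c\tau}(\log x)^{3/4}.$$

### Parameters

Put
$$i_0=1+\lceil12\log_\alpha a\rceil,\qquad \lambda=\Big\lfloor\frac{\log_ax}{8(i_0+2)}\Big\rfloor,\qquad A=a^{\lambda+m},\qquad \kappa=a^mb^\lambda .$$
For large $x$ we have $A\le a^{2\lambda}$, and so
$$A^{i_0+2}\le x^{1/4},\qquad \alpha^{(i_0-1)\lambda}\ge A^6.$$
Let $I$ be the least integer with $\alpha^{(I-1)\lambda}\ge2MA^2$. Then $\alpha^{I\lambda}<2MA^4\le2x^{3/4}$. Thus $3\le I\le I_0$ for a constant $I_0$.

By Lemma 4 there is $c_1>0$ with $\|G\|_{U^J}\ll e^{-c_1\tau\lambda}$ for $2\le J\le2I_0$. Put
$$\rho=\lfloor c_2\tau\lambda\rfloor,\qquad c_2=\min\big(1,\ c_1/(4I_0\log a)\big).$$
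Then $0\le\rho\le\lambda/4$, and for some $c_3>0$,
$$a^{2I_0\rho}\|G\|_{U^J}+\alpha^{-\rho/2}+A^{-1}\ll x^{-c_3\tau}\qquad(2\le J\le2I_0). \tag{11}$$

If $dn>x/2$, then $T^{I\lambda}(dn)$ has at least $m$ digits. So (3) gives
$$F(dn)=G(dn)\,G(T^\lambda(dn))\prod_{i=2}^I\Psi_{d,i}(n), \tag{12}$$
where $\Psi_{d,i}(n)=G(T^{i\lambda}(dn))$ for $i<I$, and $\Psi_{d,I}(n)=F(T^{I\lambda}(dn))$.

We will shift $n$ by multiples of $A$. This leaves the first factor in (12) unchanged. For the second factor, (2) gives
$$T^\lambda(y+Az)=T^\lambda y+\kappa z. \tag{13}$$

### Shifts that leave one block unchanged

**Lemma 5.** For all but $O(M/A)$ values of $d$, and for each $2\le i\le I$, there is a set $Q_{d,i}$ of integers in $[0,A^{i_0}]$ with the following properties.

1. Its elements are distinct modulo $a^\lambda$, and $|Q_{d,i}|\gg Aa^{-\rho}$.
2. If $u\in Q_{d,i}$, $n\ge1$, and $dn$ is not $(i\lambda,\rho)$-exceptional, then $\Psi_{d,i}(n+Au)=\Psi_{d,i}(n)$.

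*Proof.* By Lemma 2(b), property 2 holds if every $u\in Q_{d,i}$ satisfies
$$|dAu\,\alpha^{\rho-i\lambda}-a^\rho Y|\le a\quad\text{for some }Y\in A\mathbb Z, \tag{14}$$
with $Y=0$ when $i=I$.

*The top block, $i=I$.* Take all $0\le u<a^\lambda$. Then $dAu\,\alpha^{\rho-I\lambda}\le2MA^2\alpha^{-(I-1)\lambda}\le1$.

*Low blocks, $2\le i<\min(i_0,I)$.* Let $l=i_0\lambda+m$. Consider the classes $z\bmod a^l$ whose $l$ digits vanish outside the positions $[\lambda+m,2\lambda-\rho)$. There are $a^{\lambda-\rho-m}$ of them. They are divisible by $A$, and distinct modulo $Aa^\lambda$.

For each such $z$, choose $0\le u<a^l$ with $dAu\equiv z\pmod{a^l}$. These $u$ are distinct modulo $a^\lambda$. The digits of $dAu$ vanish in the positions $[i\lambda-\rho,(i+1)\lambda+m)$. Hence $a^\rho A$ divides $T^{i\lambda-\rho}(dAu)$, and (2) gives (14).

*Middle blocks, $i_0\le i<I$.* Here $A^6\le\alpha^{(i-1)\lambda}<2MA^2$, so $M>A^4/2$. Put $\gamma=\alpha^{-i\lambda}b^{-\rho}$. Since $dAu\,\alpha^{\rho-i\lambda}=a^\rho A\cdot du\gamma$, condition (14) follows from
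$$\|du\gamma\|\le2A^{-2}.$$

By Dirichlet's theorem there is a reduced fraction $h/q$ with $q\le A^6$ and $|da^\lambda\gamma-h/q|\le1/(qA^6)$. Every point of $\mathbb R/\mathbb Z$ is then within $2/q$ of some $vda^\lambda\gamma$ with $0\le v<q$. If $q\ge A^2$, we can therefore find, for each $0\le u_0<a^\lambda$, an integer $u=u_0+a^\lambda v\le A^7$ with $\|du\gamma\|\le2A^{-2}$. These integers form $Q_{d,i}$.

It remains to count the $d$ for which $q<A^2$. Fix such a $q$ and put $\eta=qa^\lambda\gamma$. Then $\|d\eta\|\le A^{-6}$, and $(2MA^3)^{-1}\le\eta\le A^{-3}$. The number of such $d$ is
$$\ll(M\eta+1)(1+A^{-6}\eta^{-1})\ll MA^{-3}.$$
Summing over $q<A^2$ and over $i$ gives $O(M/A)$. ∎

Call $d$ *good* if the conclusion of Lemma 5 holds. Let $E_d$ be the number of $n\le2N$ such that $dn$ is $(i\lambda,\rho)$-exceptional for some $2\le i\le I$. The divisor function has mean square $O((\log x)^3)$ on $[1,4x]$. So Lemma 2(a) and Cauchy–Schwarz give
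$$\sum_dE_d\ll x\alpha^{-\rho/2}(\log x)^{3/2}. \tag{15}$$

Suppose $2\le J\le2I_0$, and $Q_1,\dots,Q_J$ have property 1 of Lemma 5. Let $|B_i|\le1$, with $B_i$ independent of $u_i$. Then
$$\mathbb E_{\mathbf u\in Q_1\times\dots\times Q_J}\,\Gamma\Big(y+\kappa d\sum_iu_i\Big)\prod_iB_i(\mathbf u)\ll a^{J\rho}\|\Gamma\|_{U^J}. \tag{16}$$
Indeed, $u\mapsto\kappa du$ embeds each $Q_i$ in $\mathbb Z/A\mathbb Z$ as a set of density $\gg a^{-\rho}$. Absorb the indicator of this set into some $B_j$ with $j\ne i$, and apply (9).

### Proof of (I)

The values of $d$ that are not good contribute $O(x/A)$. Let $d$ be good. Replace $n$ by $n+A(u_2+\dots+u_I)$, and average over $u_i\in Q_{d,i}$. This changes the inner sum by $O(A^{i_0+1})=O(N/A)$.

Insert (12). In the argument of $\Psi_{d,i}$, delete the term $Au_i$. By Lemma 5, this changes the sum by $O(E_d)$.

For fixed $n$, the factor $\Psi_{d,i}$ is now independent of $u_i$. The factor $G(dn)$ is unchanged by the shift, and the linear phase is a product of functions of one variable each. By (13), the remaining factor is $G(T^\lambda(dn)+\kappa d\sum u_i)$. So (16) applies with $J=I-1$, and the inner sum is
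$$\ll Na^{J\rho}\|G\|_{U^J}+E_d+N/A.$$
Sum over $d$, and use (15) and (11). ∎

### Proof of (II)

Apply Cauchy–Schwarz in $n$ and in the class of $d$ modulo $A$. This gives
$$|\Sigma|^2\le NA\sum_{d\equiv d'\,(A)}\Big|\sum_{n\in\mathcal I_{d,d'},\ (n,a)=1}F(dn)\overline{F(d'n)}\,e(\theta(d-d')n)\Big|,$$
with intervals $\mathcal I_{d,d'}\subseteq[1,N]$ on which $dn,d'n>x/2$. Write $d'=d+Ar$ with $|r|\le M/A$, and note that $M\ge A^2$. The pairs in which $d$ or $d'$ is not good contribute $O(x^2/A)$.

For a good pair, use $J=2(I-1)$ shift variables, one from each $Q_{d,i}$ and one from each $Q_{d',i}$. Let $u$ be their sum. Replace $n$ by $n+Au$ and average. This preserves the condition $(n,a)=1$. As in (I), delete from each $\Psi_{d,i}$ and each $\Psi_{d',i}$ its own shift variable. The total error in the inner sum is $O(E_d+E_{d'}+N/A)$.

The first factors in (12) cancel, because $d\equiv d'\pmod A$. By (13),
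$$T^\lambda(d(n+Au))=T^\lambda(dn)+\kappa du,$$
$$T^\lambda(d'(n+Au))\equiv T^\lambda(dn)+\kappa du+\kappa rn\pmod A.$$
So the second factors combine to $(\Delta_{\kappa rn}G)(T^\lambda(dn)+\kappa du)$. By (16) and (15),
$$|\Sigma|^2\ll NAM\,a^{J\rho}\sum_{\substack{n\le N\\(n,a)=1}}\ \sum_{|r|\le M/A}\|\Delta_{\kappa rn}G\|_{U^J}+x^2\alpha^{-\rho/2}(\log x)^{3/2}+\frac{x^2}A.$$

For $(n,a)=1$, the numbers $\kappa rn$ meet each class modulo $A$ at most $O(M/A^2)$ times. By (10), the first term is therefore $O(x^2a^{J\rho}\|G\|_{U^{J+1}}^2)$. Now apply (11). ∎

### Conclusion

We may assume $c\le1$. By dyadic summation, it then suffices to treat the range $x/2<n\le x$. For $\varpi=1$, use (I) with $M=1$.

For $\varpi=\Lambda$, restrict to $(n,a)=1$ at a cost $O(\log x)$. Apply Vaughan's identity with $V=x^{1/4}$. We have $|\boldsymbol\mu_{\le V}*\Lambda_{\le V}|\le\log$ and $0\le\Lambda_{>V}*1\le\log$.

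The first term of the identity vanishes on our range. The second and third terms split into $O(\log x)$ sums of type (I), each with weight $O(\log x)$. Here we remove the logarithm by partial summation, and expand the condition $(dn,a)=1$ into additive characters modulo $a$, which only changes $\theta$.

In the last term both variables exceed $x^{1/4}$. Either the first is at most $x^{1/2}$, or the second is, in which case we exchange their roles. This gives $O(\log x)$ sums of type (II), each with weight $O(\log x)$. Theorem 3 follows. ∎

## 6. Comparing primes with integers

From now on $x$ is a large integer, which is no loss of generality. Put $L=\log_\alpha x$ and $X_k(n)=\psi(T^kn)$.

**Lemma 6.** For $0\le\rho\le k$ there is a real trigonometric polynomial $Z_k(n)=\sum_\theta c_\theta e(\theta n)$ with
$$Z_k\ll1,\qquad \sum|c_\theta|\ll a^{3\rho},\qquad \max|\theta|\ll a^{3\rho}\alpha^{-k},$$
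such that $Z_k(n)=X_k(n)+O(a^{-\rho})$ unless $n$ is $(k,\rho)$-exceptional.

*Proof.* Let $\Xi$ be the piecewise linear interpolation of $\psi\circ T^\rho$. It is bounded, has Lipschitz constant $O(1)$, and has period $P=a^{\rho+m}$. By (2), $X_k(n)=\Xi(n\alpha^{\rho-k})$ for nonexceptional $n$. The Fejér mean of $\Xi$ of order $P^3$ is bounded by $\sup|\Xi|$. It differs from $\Xi$ by $O(P\cdot P^{-3}\log P)=O(1/P)$. Evaluate it at $n\alpha^{\rho-k}$. ∎

For a class $u\bmod g$, put $\varpi_u(n)=\varpi(n)\mathbf 1_{n\equiv u\,(g)}$. Let $\delta_u=1/g$ if $\varpi=1$, and $\delta_u=\mathbf 1_{(u,g)=1}/\varphi(g)$ if $\varpi=\Lambda$.

**Lemma 7.** If $1\le R\le\exp(L^{1/3})$, $|\theta|\le1/R$, and $\mathcal I\subseteq[1,x]$ is an interval, then
$$\sum_{n\in\mathcal I}(\varpi_u(n)-\delta_u)e(\theta n)\ll xL^4R^{-1/2}.$$

*Proof.* For $\varpi=1$, partial summation gives $O(1+x/R)$. For $\varpi=\Lambda$ and $|\theta|\le R/x$, use Siegel–Walfisz and partial summation.

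Now let $R/x<|\theta|\le1/R$. The term $\delta_u$ contributes $O(x/R)$. It remains to bound $\sum\Lambda(n)e((\theta+j/g)n)$ for each $j$. Choose a reduced fraction $h/q$ with
$$q\le2/|\theta|,\qquad |\theta+j/g-h/q|\le|\theta|/(2q).$$
Then $h/q\ne j/g$, so $1/(gq)\le2|\theta|$. Hence $R\ll q\ll x/R$, and Vinogradov's estimate gives the result. ∎

### Proof of Theorem 2

By (3),
$$\sum_{n\le x}(\Lambda(n)-1)f(n)=\sum_{k<\ell(x)}\ \sum_{n\in\mathcal I_k}(\Lambda(n)-1)\phi(T^kn),$$
where $\mathcal I_k=\{n\le x:\ell(n)\ge k+m\}$ is an interval. Let $\rho=\lceil(B+2)\log_\alpha L\rceil$, and let $C$ be a large constant.

For $k\ge C\rho$, replace $\phi(T^kn)$ by $\mu+Z_k(n)$. By Lemmas 2(a) and 6, the error is $O(xL\alpha^{-\rho})$. Then apply Lemma 7 with $R=\alpha^{C\rho/2}$, summed over $u$. If $C$ is large enough, the inner sum is $O(xL^{-B-1})$.

For $k<C\rho$, the function $\phi\circ T^k$ has period $a^{k+m}=L^{O(1)}$. By Siegel–Walfisz, the inner sum is
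$$|\mathcal I_k|(\mu_k-\mu)+O(xL^{-B-1}),$$
where $\mu_k$ is the mean of $\phi\circ T^k$ over the reduced classes. The condition $(n,a)=1$ is equivalent to $(\varepsilon_0(n),a)=1$, and it does not restrict the other digits. So $\mu_k=\mu$ for $k\ge1$, and $\mu_0-\mu=c_f$.

The total is $c_fx+O(xL^{-B})$. Proper prime powers contribute $O(x^{1/2}L^2)$. Theorem 1 completes the proof. ∎

## 7. Proof of Theorem 4

Let $\mathbb E$ denote the average over $1\le n\le x$, and $\|\cdot\|_D$ the corresponding $L^D$ norm. Put
$$\mathcal L=\log L,\quad L_0=\lfloor L\rfloor,\quad k_0=\lceil\mathcal L^9\rceil,\quad Y_k=\sum_{k\le j<L_0}X_j,\quad Y=Y_{k_0}.$$
Note that $Y_k$ is a function of $T^kn$. In Steps 1–3 we take $\xi=2\pi t$ with $|t|\le\mathcal L/\sqrt L$.

### Step 1. The characteristic function on the integers

Let $\zeta$ be as in Lemma 1(b), let $|H|\le1$, and let $k+r\le L$. Summing Lemma 1(b) over the fibres of $T^{k+r}$ gives
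$$\mathbb E\,\zeta(T^kn)H(T^{k+r}n)\ll a^l\alpha^{-(1-\beta)r}. \tag{17}$$

Take $r=\lceil C\mathcal L\rceil$ and $r'=Cr$, with $C$ a large integer constant. Put $\gamma_k=\mathbb Ee^{i\xi Y_k}$. For $k\le L_0-r'$, Taylor expansion gives
$$\gamma_k-\gamma_{k+1}=\mathbb E\Big[\Big(i\xi X_k-\frac{\xi^2}2\Theta_k\Big)e^{i\xi Y_{k+r}}\Big]+O(|\xi|^3r^2),$$
where
$$\Theta_k=X_k^2+2X_k\sum_{k<j<k+r}X_j.$$

By (17), $\mathbb E[X_ke^{i\xi Y_{k+r}}]\ll L^{-2}$. The quantity $\Theta_k$ is $O(r)$, and it is an $a^{r+m}$-periodic function of $T^kn$. Over a period the digits are independent and uniform, so its mean is the constant $\sigma^2$ of Section 1.

In the term containing $\Theta_k$, replace $Y_{k+r}$ by $Y_{k+r'}$, at a cost $O(|\xi|^3r^2)$. By (17), we may then replace $\Theta_k$ by $\sigma^2$, at a cost $O(L^{-2})$. Finally, $\gamma_{k+r'}=\gamma_{k+1}+O(|\xi|r)$. Thus
$$\gamma_k=e^{-\sigma^2\xi^2/2}\gamma_{k+1}+O(|\xi|^3r^2+L^{-2}).$$
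Iterating from $\gamma_{L_0-r'+1}=1+O(|\xi|r)$ gives
$$\mathbb Ee^{i\xi Y}=e^{-\sigma^2\xi^2L/2}+O(\mathcal L^5/\sqrt L). \tag{18}$$

### Step 2. Moments

We claim that, uniformly for $D\ge2$,
$$\|Y\|_D\ll\sqrt{DL}. \tag{19}$$

For $k<L_0$ put $l=\lceil(1-\beta)(L_0-k)\rceil$, so that $a^l\ll x\alpha^{-k}$. Each class modulo $a^{l+m}$ contains $T^kn$ for $O(xa^{-l})$ values $n\le x$. So the distribution of $T^kn\bmod a^{l+m}$ is at most a constant times the uniform distribution.

Under the uniform distribution, $\sum_{k\le j<k+l}X_j$ splits, according to $j\bmod m$, into $m$ sums of independent, bounded, centred variables. By Hoeffding's inequality, its $L^D$ norm is $O(\sqrt{Dl})$.

Starting at $k_0$, cut $[k_0,L_0)$ into successive blocks of this form. After each block, the remaining length is at most $\beta$ times what it was. Minkowski's inequality gives (19).

### Step 3. Transfer to the weight $\varpi_u$

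Let $D=2\lceil\mathcal L^3\rceil$ and $\rho=\lceil\mathcal L^5\rceil$. Put $Z=\sum_{k_0\le k<L_0}Z_k$. By Lemmas 2(a) and 6,
$$\|Z-Y\|_D\ll L\alpha^{-\rho/D}\ll L^{-3}. \tag{20}$$

For $j\le D$, the power $Z^j$ is a trigonometric polynomial. The absolute values of its coefficients sum to at most $\exp(O(\mathcal L^8))$. Its frequencies are at most $\alpha^{-k_0/2}$ in absolute value. Lemma 7 with $R=\alpha^{k_0/2}$ gives
$$\mathbb E\big[(\varpi_u-\delta_u)Z^j\big]\ll L^{-2}\qquad(0\le j\le D). \tag{21}$$

Since $D$ is even,
$$\Big|e^{i\xi Z}-\sum_{j<D}\frac{(i\xi Z)^j}{j!}\Big|\le\frac{(\xi Z)^D}{D!}.$$
By (19), (20), and (21) with $j=D$,
$$\mathbb E\Big[(\varpi_u+\delta_u)\frac{(\xi Z)^D}{D!}\Big]\ll\Big(\frac{O(\mathcal L)}{\sqrt D}\Big)^D+L^{-2}\ll L^{-2}.$$
Hence $\mathbb E[(\varpi_u-\delta_u)e^{i\xi Z}]\ll L^{-2}$. By (20) and $\varpi_u\ll L$, the same bound holds with $Y$ in place of $Z$.

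By (3),
$$f(n)-\mu L-Y(n)\ll k_0+\log(x/n).$$
Chebyshev's bound gives $\mathbb E[\varpi(n)(1+\log(x/n))]\ll1$. Combining these facts with (18), we obtain, for $|t|\le\mathcal L/\sqrt L$,
$$\mathbb E\big[\varpi_u(n)\,e(t(f(n)-\mu L))\big]=\delta_ue^{-2\pi^2\sigma^2t^2L}+O(\mathcal L^{10}/\sqrt L). \tag{22}$$

### Step 4. Fourier inversion

Summing the definition of the digits gives $s(n)=bn-(a-b)\sum_{j\ge1}T^jn$. So $f(n)\equiv bn\pmod g$ in all cases. Given $k$, choose $u$ with $bu\equiv k\pmod g$. Then
$$\mathbb E\big[\varpi(n)\mathbf 1_{f(n)=k}\big]=g\int_{-1/(2g)}^{1/(2g)}\mathbb E\big[\varpi_u(n)\,e(t(f(n)-k))\big]\,dt .$$

For $|t|>\mathcal L/\sqrt L$, expand the congruence condition into additive characters and apply Theorem 3. The integrand is $O(L^4e^{-c'\mathcal L^2})$ for some $c'>0$. On the remaining range use (22), and extend the Gaussian integral to $\mathbb R$. This gives
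$$\mathbb E\big[\varpi(n)\mathbf 1_{f(n)=k}\big]=g\delta_u\,\mathcal N(k)+O(\mathcal L^{11}/L).$$

For $\varpi=1$ this is the first assertion. For $\varpi=\Lambda$, note that $(u,g)=1$ if and only if $(k,g)=1$. The prime number theorem gives $x/\pi(x)=\log x+O(1)$ and $\sum_{p\le x}\log(x/p)\ll\pi(x)$. Therefore
$$\sum_{n\le x}\Big|\frac{\Lambda(n)}x-\frac{\mathbf 1_{n\text{ prime}}}{\pi(x)}\Big|\ll\frac1L,$$
and the second assertion follows. ∎
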